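\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Eh}{\hat{\mathbb{E}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\zt}{\tilde{\zeta}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the robust $\alpha$-stable central limit theorem under sublinear expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We give a short, self-contained proof of the theorem of Jiang and Liang that, for $\alpha\in(0,1]$, the normalized sums $n^{-1/\alpha}\sum_{i=1}^nZ_i$ of i.i.d.\ random variables under a sublinear expectation converge in distribution to the time-one value of a nonlinear symmetric $\alpha$-stable process. The proof rests on one elementary inequality between the powers of two sublinear convolution operators. This inequality shows that the distributions of the normalized sums form a Cauchy sequence. It also reduces uniqueness for the limiting partial integro-differential equation (PIDE) to comparison with smooth functions. We use no weak compactness of sublinear expectations, no doubling of variables and no theorem on viscosity solutions. The moment assumption of the original theorem is not needed.\newline

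\textbf{MSC-classification}. 60F05, 60G52, 60G65, 45K05, 47H20

\section{Introduction}

Stable laws describe the large-scale behavior of sums of independent random variables with heavy tails. When the law of the summands is uncertain, the expectation is replaced by a sublinear expectation $\Eh$, and the limit is described by a fully nonlinear equation. The first result of this kind is Peng's central limit theorem \cite{P2008,P2019}. Bayraktar and Munk \cite{BM} proved a stable version for $\alpha\in(1,2)$ using regularity estimates for a PIDE. Hu, Jiang, Liang and Peng \cite{HJLP} unified the two results by the weak convergence method of \cite{P2010}.

Jiang and Liang \cite{JL} treated the non-integrable range $\alpha\in(0,1]$. Under a moment condition on the partial sums and a consistency condition on one summand, they proved that
\[
\lim_{n\to\infty}\Eh\Big[\phi\Big(n^{-1/\alpha}\sum_{i=1}^nZ_i\Big)\Big]=\Et[\phi(\zt_1)]=u^\phi(1,0),
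\]
where $\zt$ is a nonlinear symmetric $\alpha$-stable process and $u^\phi$ is the unique viscosity solution of a fully nonlinear PIDE. Their proof extracts subsequences at all dyadic scales by a sublinear Prokhorov theorem, builds the process at dyadic times, extends it to all times and derives the PIDE. Uniqueness for the PIDE is quoted from Hu and Peng \cite{HP}, and convergence of the whole sequence is deduced from it.

Two other methods apply to such problems. The monotone scheme method of Barles and Souganidis \cite{BS} takes the comparison theorem for viscosity solutions as an input. In the present setting, Jiang \cite{J} obtained error bounds for such a scheme, starting from the solution constructed in \cite{JL} and from that comparison theorem; see also \cite{JHL}. The semigroup method of Blessing and Kupper \cite{BK} gives a general Chernoff product formula. It uses compactness to find a limit and the comparison theorem for $\Gamma$-generators of \cite{BDKN} to identify it, and it leaves uniqueness of viscosity solutions as a separate question. Nonlinear L\'evy processes with non-integrable jumps and their equations are also studied in \cite{DKN,Ku}.

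In each of these three methods, convergence depends on a substantial uniqueness theorem for the limit. We prove convergence first and deduce uniqueness afterwards. The tool is the inequality
\begin{equation}\label{key}
\Delta_1(A^n,B^n)\le C\big(n\,\Delta_k(A,B)\big)^{1/k},\qquad k=2,3,
\end{equation}
for sublinear convolution operators $A$ and $B$. Here $\Delta_1$ measures distance on bounded Lipschitz functions, and $\Delta_k$ on functions with $k$ bounded derivatives. Its proof takes a few lines, and we apply it to three choices of $B$, with $A$ one step of the random walk.
\begin{itemize}
\item With $B$ the identity, it gives continuity in time. This replaces the moment condition.
\item With $B$ equal to $m$ smaller steps, it shows that the normalized sums of $n$ and of $nm$ terms are close in distribution, uniformly in $m$. This replaces tightness, subsequences and the dyadic construction.
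\item With $B$ the supremum of the classical stable transition operators, it expresses the limit through solutions of linear equations. Uniqueness then needs only comparison with smooth functions, which follows directly from the definition of a viscosity solution.
\end{itemize}
Beyond elementary analysis, including the Arzel\`a--Ascoli theorem, we quote only the existence of classical symmetric stable processes and Dynkin's formula for them.

The ingredients have clear precedents. For linear operators, (\ref{key}) is Lindeberg's replacement argument in the operator form of Trotter \cite{T}, combined with a smoothing inequality of the type found in \cite{Z}. The device that makes it work for sublinear operators is Krylov's: by convexity, a mollified solution is a supersolution. He used it in \cite{Kr} to obtain a rate in Peng's theorem, and that argument is the closest to ours; see also \cite{BJ,BJKL,J}. Those works mollify in space and time to compare a scheme with a limit already known to exist. Here two discrete iterations are compared with each other, so that mollification in space suffices and the estimate itself produces the limit. Proving a product formula by a Cauchy estimate is in the spirit of Crandall and Liggett \cite{CL}. The supremum of linear semigroups is Nisio's construction \cite{N}, applied to L\'evy processes in \cite{DKN}. The estimate (\ref{block}) below is a uniform version of \cite[Theorem 4.4]{JL}.

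Section 2 fixes the definitions. Section 3 states the theorem and comments on its assumptions. Section 4 contains the whole proof.

\section{Preliminaries on sublinear expectations and convolution operators}

We work in the framework of \cite{JL}. Let $\mathcal H$ be a linear space of real functions on a set $\Omega$, stable under composition with bounded Lipschitz functions of finitely many variables. A \emph{sublinear expectation} $\Eh:\mathcal H\to\R$ is a monotone, constant preserving, subadditive and positively homogeneous functional. An $\R^n$-valued \emph{random variable} is a map $X$ such that $\varphi(X)\in\mathcal H$ for all $\varphi\in C_{b,Lip}(\R^n)$. Its \emph{distribution} is the functional $\varphi\mapsto\Eh[\varphi(X)]$, and $\overset{d}{=}$ denotes equality of distributions. A random variable $Y$ is \emph{independent from} $X$ if
\[
\Eh[\varphi(X,Y)]=\Eh\big[\Eh[\varphi(x,Y)]_{x=X}\big]\quad\text{for all bounded Lipschitz }\varphi.
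\]

\begin{definition}
A c\`adl\`ag process $X$ with $X_0=0$ is a nonlinear L\'evy process if, whenever $t_1\le\dots\le t_n\le s\le t$, the increment $X_t-X_s$ is distributed as $X_{t-s}$ and is independent from $(X_{t_1},\dots,X_{t_n})$.
\end{definition}

Write $\CC=C_{b,Lip}(\R^d)$, and let $C_b^k$ consist of the functions on $\R^d$ whose derivatives of orders $0,\dots,k$ are bounded and continuous. With $\|\cdot\|$ the supremum norm, put
\[
\|g\|_1=\|g\|+\mathrm{Lip}(g),\qquad \|f\|_k=\sum_{|\beta|\le k}\|D^\beta f\|\quad(k=2,3).
\]

\begin{definition}
A convolution operator is a map $A:\CC\to\CC$ of the form $Ag(x)=\mathbb F[g(x+\cdot)]$, where $\mathbb F$ is a sublinear expectation on $(\R^d,\CC)$.
\end{definition}

Equivalently, $A$ is monotone and sublinear, fixes constants and commutes with translations. The identity $I$ is a convolution operator, and so are compositions, pointwise suprema and pointwise limits of convolution operators. The axioms give
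\begin{equation}\label{basic}
-A(-g)\le A(f+g)-Af\le Ag,\qquad\|Af-Ag\|\le\|f-g\|,\qquad\|Ag\|_1\le\|g\|_1 .
\end{equation}
Define
\[
\Delta_k(A,B)=\sup\{\|Af-Bf\|:\|f\|_k\le1\},
\]
where $f$ ranges over $\CC$ if $k=1$, and over $C_b^3$ if $k=2,3$. By (\ref{basic}),
\begin{equation}\label{comp}
\Delta_1(AB,A'B')\le\Delta_1(A,A')+\Delta_1(B,B').
\end{equation}

Let $(g_z)$ be a $\|\cdot\|_1$-bounded family in $\CC$, indexed by a compact metric space and continuous in $z$ for $\|\cdot\|$. For every probability measure $\nu$ on the index space we have Jensen's inequality
\begin{equation}\label{jensen}
A\Big(\int g_z\,\nu(dz)\Big)\le\int Ag_z\,\nu(dz).
\end{equation}
Indeed, it holds for Riemann sums by sublinearity, and these converge uniformly on both sides.

Fix a smooth probability density $\rho$ supported in the unit ball. For $g\in\CC$ and $\eps\in(0,1]$, let $g^\eps(x)=\int g(x+\eps y)\rho(y)\,dy$. The usual mollifier estimates and (\ref{jensen}) give
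\begin{equation}\label{moll}
\|g^\eps-g\|\le\eps\|g\|_1,\qquad\|g^\eps\|_k\le C\eps^{1-k}\|g\|_1,\qquad A(g^\eps)\le(Ag)^\eps .
\end{equation}

\section{Main results}

Let $\alpha\in(0,1]$ and $0<\underline\Lambda<\overline\Lambda$. A finite symmetric measure $\mu$ on the unit sphere $S\subset\R^d$ defines the $\alpha$-stable L\'evy measure
\[
F_\mu(B)=\int_S\mu(dz)\int_0^\infty\mathbf 1_B(rz)\frac{dr}{r^{1+\alpha}}.
\]
The jump uncertainty set is $\LL=\{F_\mu:\mu(S)\in(\underline\Lambda,\overline\Lambda)\}$. For $f\in C_b^2$, set
\[
\delta_\lambda^\alpha f(x)=
\begin{cases}
f(x+\lambda)-f(x)-\langle Df(x),\lambda\mathbf 1_{\{|\lambda|\le1\}}\rangle,&\alpha=1,\\
f(x+\lambda)-f(x),&\alpha\in(0,1),
\end{cases}
\]
and
\[
L_\mu f(x)=\int_{\R^d}\delta_\lambda^\alpha f(x)F_\mu(d\lambda),\qquad Gf=\sup_{F_\mu\in\LL}L_\mu f .
\]
The limiting PIDE, in which $G$ acts on the space variable, is
\begin{equation}\label{PIDE}
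\partial_tu-Gu=0\ \text{ on }(0,1]\times\R^d,\qquad u(0,\cdot)=\phi .
\end{equation}
We abbreviate $u(t,\cdot)$ to $u(t)$ and use the same notion of solution as \cite{JL}.

\begin{definition}
A test function is a function on $(0,1]\times\R^d$ that is bounded and continuous together with its derivatives up to order two in $t$ and three in $x$. A bounded upper semicontinuous $v$ on $[0,1]\times\R^d$ is a viscosity subsolution of (\ref{PIDE}) if $v(0)\le\phi$ and, for every test function $\psi\ge v$, one has $\partial_t\psi\le G\psi$ at each point where $\psi=v$. Supersolutions are defined with lower semicontinuity and the three inequalities reversed. A viscosity solution is both a subsolution and a supersolution.
\end{definition}

Let $\{Z_i\}_{i=1}^\infty$ be $\R^d$-valued and i.i.d.\ on $(\Omega,\mathcal H,\Eh)$, that is, $Z_{i+1}\overset d=Z_i$ and $Z_{i+1}$ is independent from $(Z_1,\dots,Z_i)$. Put $S_n=Z_1+\dots+Z_n$ and
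\[
T_hg(x)=\Eh[g(x+h^{1/\alpha}Z_1)],\qquad G_hg=\frac{T_hg-g}{h},\qquad h>0.
\]
Each $T_h$ is a convolution operator. By independence and induction on $n$,
\begin{equation}\label{iter}
T_h^ng(x)=\Eh[g(x+h^{1/\alpha}S_n)].
\end{equation}
In this notation, the assumptions of \cite{JL} are the following.
\begin{description}
\item[(A1)] $\sup_n\Eh[|n^{-1/\alpha}S_n|^\delta]<\infty$ for some $\delta\in(0,\alpha)$.
\item[(A2)] For each $f\in C_b^3$, $\|G_hf-Gf\|\to0$ as $h\downarrow0$.
\end{description}

\subsection{Discussion on the conditions (A1)--(A2)}

We assume only (A2), with a rate of convergence that may depend on $f$ in any way. Remark \ref{remA1} shows that the moment bound (A1) then holds automatically. Sufficient conditions for (A2) in terms of tails, and an example, are given in \cite[Section 3]{JL}. Of the set $\LL$ we use only that it is nonempty and that the measures $\mu$ are symmetric with bounded total mass.

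\subsection{The limit theorem}

The following statement is \cite[Theorem 3.2]{JL} with (A1) removed.

\begin{theorem}\label{main}
Assume (A2). There is a nonlinear L\'evy process $(\zt_t)_{t\in[0,1]}$ on a sublinear expectation space $(\tilde\Omega,Lip(\tilde\Omega),\Et)$ with the following properties.
\begin{description}
\item[(a)] For every $\phi\in\CC$, $\ \lim_{n\to\infty}\Eh[\phi(n^{-1/\alpha}S_n)]=\Et[\phi(\zt_1)]$.
\item[(b)] The process is associated with $\LL$: for $f\in C_b^3$ with $f(0)=0$,
\[
\lim_{s\downarrow0}s^{-1}\Et[f(\zt_s)]=\sup_{F_\mu\in\LL}\int_{\R^d}\delta_\lambda^\alpha f(0)F_\mu(d\lambda).
\]
\item[(c)] For every $\phi\in\CC$, the function $u^\phi(t,x)=\Et[\phi(x+\zt_t)]$ is the unique viscosity solution of (\ref{PIDE}). In particular, the limit in (a) equals $u^\phi(1,0)$.
\item[(d)] For $t\in[0,1]$, $\ \zt_t\overset d=t^{1/\alpha}\zt_1$ and $\zt_t\overset d=-\zt_t$.
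\end{description}
\end{theorem}

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}

\textbf{(i)} Section \ref{s:key} proves the inequality (\ref{key}).

\textbf{(ii)} Section \ref{s:constr} deduces that $T_{t/n}^n$ converges to a semigroup $P_t$, which defines the process and gives (a).

\textbf{(iii)} Section \ref{s:repr} gives (b) and expresses $P_t$ through the classical stable semigroups.

\textbf{(iv)} Sections \ref{s:pide} and \ref{s:sym} prove (c) and (d).

Throughout, $C$ denotes constants depending only on $d$, $\alpha$, $\overline\Lambda$ and the distribution of $Z_1$. We put
\[
\theta(y)=\frac{|y|^2}{1+|y|^2}.
\]
Since $\mu$ is symmetric, $L_\mu f(x)=\frac12\int(f(x+\lambda)+f(x-\lambda)-2f(x))F_\mu(d\lambda)$. The integrand is bounded by $C\|f\|_2(|\lambda|^2\wedge1)$, and $L_\mu$ commutes with derivatives. Hence
\begin{equation}\label{Gbound}
\|L_\mu f\|\le C\|f\|_2,\qquad\|L_\mu f\|_1\le C\|f\|_3,\qquad\|Gf\|_1\le C\|f\|_3 .
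\end{equation}
The operator $G$ is sublinear, vanishes on constants and commutes with translations. A change of variables gives $G[f(\cdot/R)]=R^{-\alpha}(Gf)(\cdot/R)$.

\subsection{A replacement inequality}\label{s:key}

\begin{lemma}\label{L:key}
For all convolution operators $A,B$, all $n\ge1$ and $k=2,3$,
\[
\Delta_1(A^n,B^n)\le C\big(n\,\Delta_k(A,B)\big)^{1/k}.
\]
\end{lemma}

\begin{proof}
Let $\|\phi\|_1\le1$ and $\eps\in(0,1]$, and put $f_j=(A^j\phi)^\eps$. By (\ref{basic}) and (\ref{moll}), we have $\|f_j\|_k\le C\eps^{1-k}$ and $Af_j\le f_{j+1}$. Thus, with $\eta=C\eps^{1-k}\Delta_k(A,B)$,
\[
Bf_j\le Af_j+\eta\le f_{j+1}+\eta .
\]
Since $B$ is monotone and commutes with adding constants, $B^nf_0\le f_n+n\eta$. Therefore
\[
B^n\phi\le B^nf_0+\eps\le A^n\phi+2\eps+n\eta .
\]
Exchanging $A$ and $B$, we get $\Delta_1(A^n,B^n)\le2\eps+C\eps^{1-k}D$, where $D=n\Delta_k(A,B)$. If $0<D\le1$, take $\eps=D^{1/k}$. If $D=0$, let $\eps\downarrow0$. If $D>1$, use $\Delta_1\le2$.
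\end{proof}

\subsection{The construction of the limiting process}\label{s:constr}

\begin{theorem}\label{T:semi}
Assume (A2). For each $t>0$ there is a convolution operator $P_t$ such that $\Delta_1(T_{t/n}^n,P_t)\to0$. With $P_0=I$, we have $P_{s+t}=P_sP_t$ for all $s,t\ge0$, and
\begin{equation}\label{gen}
\Delta_1(P_t,I)\le C\sqrt t,\qquad\|P_tf-f-tGf\|\le Ct^{3/2}\|f\|_3\quad(f\in C_b^3).
\end{equation}
\end{theorem}

We need two lemmas. The first says that (A2) is automatically uniform in $f$.

\begin{lemma}\label{L:unif}
Assume (A2). Then $\Delta_2(T_h,I)\le Ch$ for all $h>0$, and
\[
\omega(h):=\sup_{0<s\le h}\ \sup_{\|f\|_3\le1}\|G_sf-Gf\|\longrightarrow0\quad\text{as }h\downarrow0 .
\]
\end{lemma}

\begin{proof}
By translation invariance it suffices to estimate at $x=0$. For $f\in C_b^3$, let
\[
p(f)=\sup_{h>0}\max\{G_hf(0),\,G_h(-f)(0)\}.
\]
This is finite by (A2) and the bound $\|G_hf\|\le2\|f\|/h$. By sublinearity, $p$ is a seminorm vanishing on constants, and
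\begin{equation}\label{plip}
|G_hf(0)-G_hg(0)|\le p(f-g),\qquad|Gf(0)-Gg(0)|\le p(f-g),
\end{equation}
the second inequality being the limit of the first. By monotonicity, $p(f)\le p(g)$ whenever $|f|\le g$ and $g(0)=0$. Replacing $h$ by $hR^\alpha$ shows that $p(\theta(\cdot/R))=R^{-\alpha}p(\theta)$.

Let $R\ge1$, and let $B_R$ be the closed ball of radius $R$ about $0$. Taylor's formula for $|y|\le1$, and the bound $\theta\ge1/2$ outside the unit ball, give
\[
\Big|f(y)-f(0)-\sum_{i=1}^d\partial_if(0)\sin y_i\Big|\le C\|f\|_{C^2(B_R)}\,\theta(y)+2\|f\|\,\theta(y/R),\qquad y\in\R^d.
\]
As $p$ is finite on $\theta$ and on the functions $\sin y_i$, it follows that
\begin{equation}\label{pbound}
p(f)\le C\big(\|f\|_{C^2(B_R)}+R^{-\alpha}\|f\|\big).
\end{equation}
Taking $R=1$ here and $g=0$ in (\ref{plip}) proves the first claim.

Given $\eta>0$, the bound (\ref{pbound}) with $R$ large and the Arzel\`a--Ascoli theorem on $B_R$ provide a finite $\eta$-net $f_1,\dots,f_N$ of $\{\|f\|_3\le1\}$ for $p$. By (\ref{plip}),
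\[
\sup_{\|f\|_3\le1}|G_hf(0)-Gf(0)|\le2\eta+\max_{i\le N}|G_hf_i(0)-Gf_i(0)|.
\]
The maximum tends to $0$ by (A2), and $\eta$ is arbitrary.
\end{proof}

The second lemma says that a block of many small steps is still consistent with $G$.

\begin{lemma}\label{L:block}
Assume (A2). For $t>0$, $m\ge1$ and $f\in C_b^3$, we have $\Delta_1(T_{t/m}^m,I)\le C\sqrt t$ and
\begin{equation}\label{block}
\|T_{t/m}^mf-f-tGf\|\le t\big(\omega(t/m)+C\sqrt t\big)\|f\|_3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=t/m$ and $0\le j\le m$. Lemma \ref{L:key} with $k=2$ and Lemma \ref{L:unif} give $\Delta_1(T_h^j,I)\le C\sqrt{jh}\le C\sqrt t$. Now let $\|f\|_3\le1$. By (\ref{basic}),
\[
-hT_h^j(-Gf)\le T_h^j(f+hGf)-T_h^jf\le hT_h^j(Gf).
\]
Since $\|Gf\|_1\le C$, both outer terms are within $Ch\sqrt t$ of $hGf$. Also $\|T_hf-(f+hGf)\|\le h\omega(h)$. Hence
\[
\|T_h^{j+1}f-T_h^jf-hGf\|\le h\big(\omega(h)+C\sqrt t\big).
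\]
Summing over $j=0,\dots,m-1$ gives (\ref{block}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:semi}]
Fix $t>0$ and put $h=t/n$. By (\ref{block}), $\Delta_3(T_h,T_{h/m}^m)\le Ch(\omega(h)+\sqrt h)$ for every $m$. Lemma \ref{L:key} with $k=3$ yields
\[
\Delta_1\big(T_{t/n}^n,T_{t/(nm)}^{nm}\big)\le e_n:=Ct^{1/3}\big(\omega(t/n)+\sqrt{t/n}\big)^{1/3}.
\]
Exchanging $n$ and $m$ and using the triangle inequality, we obtain
\[
\Delta_1(T_{t/n}^n,T_{t/m}^m)\le e_n+e_m .
\]
Since $e_n\to0$, the operators $T_{t/n}^n$ converge to a convolution operator $P_t$, and $\Delta_1(T_{t/n}^n,P_t)\le e_n$. Letting $m\to\infty$ in Lemma \ref{L:block} gives (\ref{gen}).

It remains to prove the semigroup law. Put $\mathbb F[g]=P_1g(0)$. By (\ref{iter}),
\begin{equation}\label{scale}
P_t\phi(x)=\lim_{n\to\infty}\Eh[\phi(x+t^{1/\alpha}n^{-1/\alpha}S_n)]=\mathbb F[\phi(x+t^{1/\alpha}\,\cdot\,)].
\end{equation}
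With $r=|t^{1/\alpha}-s^{1/\alpha}|^\alpha$, this and (\ref{gen}) give $\Delta_1(P_t,P_s)\le2P_r(|\cdot|\wedge1)(0)\le C\sqrt r$. So $t\mapsto P_t$ is continuous for $\Delta_1$. If $s=i/q$ and $t=j/q$ with positive integers $i,j,q$, let $n\to\infty$ in
\[
T_{1/(qn)}^{(i+j)n}=T_{1/(qn)}^{in}\,T_{1/(qn)}^{jn}
\]
and use (\ref{comp}) to get $P_{s+t}=P_sP_t$. The general case follows by continuity.
\end{proof}

We pass from the semigroup to the process by Peng's backward recursion (cf.\ \cite{P2019,HP}). Let $\tilde\Omega$ be the set of c\`adl\`ag paths $[0,1]\to\R^d$ starting at $0$, and let $\zt$ be the coordinate process. Let $Lip(\tilde\Omega)$ consist of the functions $\xi=\varphi(\zt_{t_1},\dots,\zt_{t_n})$ with $0=t_0<t_1<\dots<t_n\le1$ and $\varphi$ bounded and Lipschitz. Put $\varphi_n=\varphi$ and $x_0=0$, and define
\[
\varphi_{k-1}(x_1,\dots,x_{k-1})=P_{t_k-t_{k-1}}[\varphi_k(x_1,\dots,x_{k-1},\cdot)](x_{k-1}),\qquad\Et[\xi]=\varphi_0 .
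\]
Each $\varphi_k$ is bounded and Lipschitz by (\ref{basic}). For given times, $\xi$ determines $\varphi$. Inserting a time on which $\varphi$ does not depend leaves $\varphi_0$ unchanged, because the $P_t$ form a semigroup and fix constants. Hence $\Et$ is well defined. Writing two elements of $Lip(\tilde\Omega)$ with the same times shows that $\Et$ is a sublinear expectation.

If $X=(\zt_{t_1},\dots,\zt_{t_n})$ and $t_n\le s<t$, the first step of the recursion gives
\[
\Et[\varphi(X,\zt_t-\zt_s)]=\Et[g(X)],\qquad g(x)=P_{t-s}[\varphi(x,\cdot)](0).
\]
Thus the increments are stationary and independent, and $\zt$ is a nonlinear L\'evy process with
\begin{equation}\label{law}
\Et[\phi(x+\zt_t)]=P_t\phi(x).
\end{equation}
Part (a) of Theorem \ref{main} is now (\ref{scale}) at $(t,x)=(1,0)$.

\subsection{L\'evy--Khintchine and Nisio representations}\label{s:repr}

Part (b) follows at once from (\ref{gen}) and (\ref{law}).

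For the second representation we use the following classical fact. For each $F_\mu\in\LL$ there is a symmetric L\'evy process $X^\mu$ on a probability space whose transition operators $Q_t^\mu g(x)=E[g(x+X_t^\mu)]$ satisfy Dynkin's formula
\begin{equation}\label{dynkin}
Q_t^\mu f=f+\int_0^tQ_s^\mu L_\mu f\,ds,\qquad f\in C_b^2 .
\end{equation}
For compactly supported $f$, see \cite[Theorem 31.5]{Sato}; a cutoff and dominated convergence give the general case. Being a linear convolution, $Q_t^\mu$ commutes with derivatives and with $L_\mu$. So, for $f\in C_b^\infty$, the function $\psi(t,x)=Q_t^\mu f(x)$ is smooth with bounded derivatives and solves $\partial_t\psi=L_\mu\psi$. Define the convolution operators
\[
N_hg=\sup_{F_\mu\in\LL}Q_h^\mu g .
\]

\begin{theorem}\label{T:nisio}
Assume (A2). For every $t>0$, $\Delta_1(N_{t/n}^n,P_t)\to0$ as $n\to\infty$.
\end{theorem}

\begin{proof}
By (\ref{dynkin}) and (\ref{Gbound}), $\Delta_2(Q_s^\mu,I)\le Cs$. Lemma \ref{L:key} with $n=1$ then gives $\Delta_1(Q_s^\mu,I)\le C\sqrt s$. Hence, uniformly in $\mu$,
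\[
\|Q_h^\mu f-f-hL_\mu f\|\le\int_0^h\|Q_s^\mu L_\mu f-L_\mu f\|\,ds\le Ch^{3/2}\|f\|_3 .
\]
Taking suprema, we get $\|N_hf-f-hGf\|\le Ch^{3/2}\|f\|_3$, so that $\Delta_3(T_h,N_h)\le h(\omega(h)+C\sqrt h)$. By Lemma \ref{L:key}, $\Delta_1(T_{t/n}^n,N_{t/n}^n)\to0$, and Theorem \ref{T:semi} finishes the proof.
\end{proof}

\subsection{Connection to the PIDE}\label{s:pide}

Fix $\phi\in\CC$ and put $u(t)=P_t\phi$ for all $t\ge0$. By (\ref{basic}) and Theorem \ref{T:semi},
\begin{equation}\label{ureg}
\|u(t)\|_1\le\|\phi\|_1,\qquad\|u(t+s)-u(t)\|\le C\sqrt s\,\|\phi\|_1 .
\end{equation}
In view of (\ref{law}), part (c) is contained in the following theorem.

\begin{theorem}\label{T:pide}
Assume (A2). Then $u$ is a viscosity solution of (\ref{PIDE}). Moreover, $v\le u\le w$ on $[0,1]\times\R^d$ for every viscosity subsolution $v$ and every viscosity supersolution $w$.
\end{theorem}

The proof uses the usual maximum principle against smooth functions.

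\begin{lemma}\label{L:max}
Let $a\in[0,1)$ and $\psi\in C_b^\infty([a,1]\times\R^d)$. The following hold on $[a,1]\times\R^d$.
\begin{description}
\item[(i)] If $v$ is a subsolution, $\partial_t\psi\ge G\psi$ and $\psi(a)\ge v(a)$, then $\psi\ge v$.
\item[(ii)] If $w$ is a supersolution, $\partial_t\psi\le G\psi$ and $\psi(a)\le w(a)$, then $\psi\le w$.
\end{description}
\end{lemma}

\begin{proof}
(i) Suppose that $(v-\psi)(t_0,x_0)>\eta>0$. Let $b(x)=M\theta((x-x_0)/R)$, where $M>\sup(v-\psi)$ and $R$ is so large that $\|Gb\|=MR^{-\alpha}\|G\theta\|<\eta$. The upper semicontinuous function $v-\psi-\eta t-b$ is positive at $(t_0,x_0)$, and nonpositive when $t=a$ or $|x|$ is large. It therefore attains its maximum $m$ at a point $(\bar t,\bar x)$ with $\bar t>a$.

Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ near $[0,a]$ and to $1$ near $\bar t$. Then $\chi\,(\psi+\eta t+b+m)+(1-\chi)\sup v$ is a test function lying above $v$ and touching it at $(\bar t,\bar x)$. At that point,
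\[
\partial_t\psi+\eta\le G(\psi+b)\le G\psi+Gb<\partial_t\psi+\eta,
\]
a contradiction.

(ii) Repeat the argument with $\psi-w$ in place of $v-\psi$. The test function is now $\chi\,(\psi-\eta t-b-m)+(1-\chi)\inf w$, and the contradiction is $\partial_t\psi-\eta\ge G(\psi-b)\ge G\psi-Gb>\partial_t\psi-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pide}]
\emph{Existence.} By (\ref{ureg}), $u$ is bounded and continuous, and $u(0)=\phi$. Let a test function $\psi\ge u$ touch $u$ at $(t,x)$. For $0<s<t$, the semigroup law and (\ref{gen}) give
\[
\psi(t,x)=P_s[u(t-s)](x)\le P_s[\psi(t-s)](x)=\psi(t-s,x)+s\,G\psi(t-s,x)+O(s^{3/2}).
\]
As $s\downarrow0$, $\psi(t-s)\to\psi(t)$ boundedly and in $C^2$ on every ball. So $G\psi(t-s,x)\to G\psi(t,x)$ by (\ref{plip}) and (\ref{pbound}). Dividing by $s$, we find $\partial_t\psi\le G\psi$ at $(t,x)$. For $\psi\le u$ the inequalities are reversed. Thus $u$ is a viscosity solution.

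\emph{The inequality $v\le u$.} Let $\kappa$ be a smooth probability density supported in $(0,1)$, and put
\[
\psi(t)=\int_0^1\big(u(t+\eps r)\big)^\eps\,\kappa(r)\,dr,\qquad t\ge0 .
\]
This is a mollification of $u$ in space and time, so it is smooth with bounded derivatives. By (\ref{ureg}), $|\psi-u|\le c_\eps:=C\sqrt\eps\,\|\phi\|_1$. By (\ref{jensen}) and the semigroup law, $P_s[\psi(t)]\le\psi(t+s)$. Subtract $\psi(t)$, divide by $s$ and use (\ref{gen}) to get $G\psi\le\partial_t\psi$. Lemma \ref{L:max}(i), applied to $\psi+c_\eps$ with $a=0$, gives $v\le\psi+c_\eps\le u+2c_\eps$. Now let $\eps\downarrow0$.

\emph{The inequality $u\le w$.} We claim that, for $g\in\CC$ and $0\le a<a+h\le1$,
\begin{equation}\label{step}
g\le w(a)\quad\Longrightarrow\quad N_hg\le w(a+h).
\end{equation}
Fix $F_\mu\in\LL$ and put $\psi(t)=Q_{t-a}^\mu(g^\eps)-\eps\|g\|_1$. Then $\psi(a)\le g\le w(a)$ and $\partial_t\psi=L_\mu\psi\le G\psi$. Lemma \ref{L:max}(ii) gives $\psi(a+h)\le w(a+h)$. Letting $\eps\downarrow0$ and taking the supremum over $\mu$ proves (\ref{step}).

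For $t\in(0,1]$, start from $\phi\le w(0)$ and apply (\ref{step}) $n$ times with $h=t/n$. This gives $N_{t/n}^n\phi\le w(t)$. By Theorem \ref{T:nisio}, $u(t)\le w(t)$.
\end{proof}

\subsection{Scaling and symmetry}\label{s:sym}

Setting $x=0$ in (\ref{scale}) and (\ref{law}) gives $\zt_t\overset d=t^{1/\alpha}\zt_1$. Each $X^\mu$ is symmetric, so $Q_h^\mu$ commutes with the reflection $g\mapsto g(-\,\cdot)$. The same is then true of $N_h$ and, by Theorem \ref{T:nisio}, of $P_t$. By (\ref{law}), $\zt_t\overset d=-\zt_t$. This proves (d) and completes the proof of Theorem \ref{main}.

\begin{remark}\label{remA1}
Condition (A2) implies (A1) for every $\delta\in(0,\alpha)$, when $\Eh[|X|^\delta]$ is understood as the supremum of $\Eh[g(X)]$ over all $g\in\CC$ with $g\le|\cdot|^\delta$. Indeed, with $h=1/(nR^\alpha)$, (\ref{iter}) and Lemma \ref{L:unif} give
\[
\Eh[\theta(n^{-1/\alpha}S_n/R)]=T_h^n\theta(0)\le n\|T_h\theta-\theta\|\le CR^{-\alpha}.
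\]
Each such $g$ satisfies $g\le1+4\sum_{j=0}^J2^{j\delta}\theta(2^{-j}\,\cdot)$ for some finite $J$. Hence $\Eh[g(n^{-1/\alpha}S_n)]\le1+C\sum_{j\ge0}2^{j(\delta-\alpha)}$, uniformly in $g$ and $n$.
\end{remark}

\end{document}
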